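# Optimality of Shortest-Queue Routing with Nonexponential Service Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the routing of jobs to $n$ identical first-come-first-served stations. We ask for which service-time distributions it is exactly optimal to join the shortest queue (JSQ), with ties going to the station whose current service began first. Weber (1978) asserted that a nondecreasing hazard rate makes JSQ stochastically optimal. That assertion is too strong, and the known replacement, due to Koole, Sparaggis and Towsley (1999), assumes a log-concave density and covers only two stations.

We answer the question for every $n$ and every arrival sequence. If the density is log-concave, JSQ minimizes the whole path of the ordered queue lengths in the generalized Schur-convex (GSC) order. With finite buffers, it also maximizes the departure process and minimizes the loss process. If we assume only a nondecreasing hazard rate, JSQ minimizes every symmetric, separable, nondecreasing convex holding cost in the increasing convex order, and hence minimizes the mean sojourn time. The hazard-rate condition is necessary for the second conclusion. Among smooth positive densities, log-concavity is necessary for the first.

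The proofs use backward induction over the arrivals. We define the GSC order as in Gao, Iravani and Perry (2026), who apply it to servers that are memoryless.

## 1. Introduction

We consider $n\ge2$ identical single-server stations working in parallel, each with its own queue. A dispatcher sends each arriving job to one station, immediately and irrevocably, and each station serves its jobs first-come-first-served (FCFS). The dispatcher observes arrivals and departures, but does not learn the service time of a job until the job finishes. This is the basic model of load balancing in server farms and data centers, and its benchmark policy is to join the shortest queue; see van der Boor et al. (2022).

**Nonexponential service times.** With exponential service times, the queue lengths contain all the relevant information and JSQ is optimal. Otherwise the elapsed service times matter too, and JSQ can be suboptimal (Whitt 1986). One may hope for a positive result when a job gets closer to completion as it ages. The two standard versions of this property are an *increasing hazard rate* (IHR) and the stronger *increasing likelihood ratio* (ILR) property, which means that the density is log-concave.

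**Breaking ties.** Under either condition, of two equally long queues, the one whose current service began first holds stochastically less work. Throughout, JSQ means the shortest-queue rule that breaks ties in this way. It requires no knowledge of the service-time distribution or of the arrival process.

### 1.1 Optimality of JSQ

Weber (1978) stated that, under IHR and for any $n$, shortest-queue routing stochastically maximizes the number of jobs completed by a given time. The consequence that it minimizes the mean delay under IHR has since been quoted as known; see, e.g., Whitt (1986).

Koole et al. (1999) proved a strong form of optimality for two stations under ILR, and showed by an example that IHR cannot replace ILR in their result. Proposition 2 below confirms that Weber's statement fails under every rule for breaking ties. This leaves two questions, for which we know of no valid answer in the literature.

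**Sample-path optimality.** Is JSQ stochastically optimal under ILR when there are three or more stations?

**Optimality in expectation.** Does JSQ minimize the mean delay under IHR for every $n$, even though the statement from which this was deduced is false?

Both questions meet the same obstacle. The usual interchange argument places an extra job in a shorter queue in one system and in a longer queue in another, and swaps the two stations when they become identical. Without the memoryless property, the two stations can change order without ever being identical. With three or more stations, the difference between the systems can also move to a third station.

### 1.2 Contributions

We answer both questions affirmatively, and show that the conditions are sharp.

1. ***Optimality in expectation.*** Under IHR, for every $n$, JSQ minimizes $\sum_i g(Q_i(T))$ in the increasing convex order, for every time $T$ and every nondecreasing convex $g$ (Theorem 1). It therefore minimizes all nondecreasing convex costs of sojourn and waiting times (Corollary 1).

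2. ***Sample-path optimality.*** Under ILR, for every $n$ and every common buffer size, JSQ minimizes the ordered queue lengths and the losses in the GSC sample-path order (Theorem 2).

3. ***Necessity.*** The conclusion of Theorem 1 holds only under IHR (Proposition 1). For smooth positive densities, that of Theorem 2 holds only under ILR (Proposition 2).

4. ***Analytical contribution.*** We project the system onto its ordered pairs of queue length and service start time, and propagate the GSC comparison backward over the arrivals. Under IHR, we show that the gain from balancing grows with the state of the longer queue. Under ILR, we show that the comparison survives when the longer queue is secretly conditioned to be slow. These stronger statements are what allow the inductions to close for every $n$.

### 1.3 Notation

Bold letters denote vectors, and inequalities between vectors are componentwise. For a vector with entries in a totally ordered set, $\mathcal R(\cdot)$ is its nondecreasing rearrangement. We write $\le_{\rm st}$ for the usual stochastic order, $r\vee r'$ for a maximum, and $(r)_+=r\vee0$. A superscript $\pi$ indicates the routing policy, and a superscript $*$ indicates JSQ.

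### 1.4 Organization

We review related work in §2 and define the model in §3. The ordered system and the GSC order appear in §4. We treat IHR in §5 and ILR in §6, and summarize in §7. The longer proofs are collected in §8.

## 2. Literature Review

**Exponential service times.** Optimality of JSQ goes back to Winston (1977) and Ephremides et al. (1980). Hordijk and Koole (1990) and Towsley et al. (1992) treat finite buffers, Menich and Serfozo (1991) treat state-dependent rates, and Akgun et al. (2011) treat jobs that can use only some of the stations. Weak majorization is a standard tool in this line of work.

**Nonexponential service times.** The closest result to ours is that of Koole et al. (1999). For two stations and ILR service times, they prove optimality for queue-length and response-time costs, and, with finite capacities, for departures and losses. Frostig and Levikson (1999) study expected discounted convex holding costs under IHR, with renewal arrivals and two heterogeneous stations. Recent work on many stations is mostly asymptotic; see van der Boor et al. (2022) and Liu et al. (2022). In a different problem, the scheduling of a fixed set of jobs on parallel machines, Weber (1982) found a division like ours: monotone hazard rates give optimality in expectation, and log-concave densities give optimality in distribution.

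**Comparison methods.** Our sample-path order follows the work of Gao et al. (2026) on fork-join systems, which builds on the GSC order as used by Moyal and Perry (2022). They project the system onto its ordered queues and prove that a single transition preserves the GSC order. Their coupling runs forward in time and relies on exponential service.

We also borrow three older ideas. Propagating supermodularity together with a balancing inequality is familiar from the control of two stations (Hajek 1984). Our use of antisymmetric functions follows the bivariate characterizations of the hazard-rate and likelihood-ratio orders by Shanthikumar and Yao (1991). Evaluating a priority rule under distributions that need not agree with its priorities is related to the argument of Ahmad et al. (2009) for myopic channel sensing.

## 3. The Model

Each station is FCFS and non-idling, and holds at most $K\in\{1,2,\dots\}\cup\{\infty\}$ jobs. A job sent to a full station is lost. The system starts empty.

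Jobs arrive at times $0\le a_1\le a_2\le\cdots$, with finitely many in each bounded interval. Simultaneous arrivals are routed one at a time. We take the arrival sequence to be deterministic. Since our results hold for every sequence, conditioning extends them to any arrival process that is independent of the service times.

Service times are i.i.d. with density $f$, distribution function $F$, and survival function $\bar F=1-F$. We write $S$ for a generic service time. If $\bar F(\alpha)>0$, the residual service time $R_\alpha$ at age $\alpha$ has density $f(\alpha+\cdot)/\bar F(\alpha)$.

The distribution is **IHR** if $R_\alpha\le_{\rm st}R_\beta$ whenever $\alpha\ge\beta$. Equivalently, the hazard rate $h=f/\bar F$ has a nondecreasing version on $\{\bar F>0\}$, and we use that version. The distribution is **ILR** if $f$ is positive on an interval, zero elsewhere, and $\log f$ is concave on that interval. ILR implies IHR (Barlow and Proschan 1975).

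**Example 1.** The uniform, shifted exponential and truncated normal distributions are ILR, as are the gamma and Weibull distributions with shape at least one.

**Example 2.** The distribution with $h(u)=1+u^2$ is IHR. It is not ILR, because $\log f(u)=\log(1+u^2)-u-u^3/3$ is strictly convex near zero.

### 3.1 Routing Policies

A policy is *admissible* if it routes job $j$ using only the arrival sequence (future arrivals included), its earlier decisions, the completion times observed up to $a_j$, and independent randomization.

Let $Q_i(t)$ be the number of jobs at station $i$, including the one in service. Let $N(t)=\sum_iQ_i(t)$, and let $L(t)$ be the number of jobs lost by time $t$. All paths are right-continuous.

### 3.2 A Markov Representation

The *state* of a station at time $t$ is a pair $x=(q_x,\sigma_x)$. Here $q_x$ is its queue length, and $\sigma_x\le t$ is the last time it began a service or became empty (initially $0$). For a busy station, $\bar F(t-\sigma_x)>0$. Given the history under any admissible policy, the residual times of the jobs in service are independent and distributed as $R_{t-\sigma_x}$. The service times that have not begun are independent copies of $S$.

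We order states lexicographically:
$$
x\preceq y\iff q_x<q_y,\ \text{ or }\ q_x=q_y\text{ and }\sigma_x\le\sigma_y .
$$
JSQ sends each job to a station whose state is smallest.

Adding a job and completing a job at the current time $t$ produce, respectively,
$$
x^+=\begin{cases}(q_x+1,\sigma_x),&q_x\ge1,\\ (1,t),&q_x=0,\end{cases}
\qquad\qquad x^-=(q_x-1,t).
$$
Note that $x\prec x^+$, and that $x\preceq y$ implies $x^+\preceq y^+$. For busy $x$, we have $x^-\prec x$ and $(x^+)^-=(x^-)^+$.

## 4. The Induced Ordered System

### 4.1 The Projection Mapping

We project the vector $\mathbf x$ of station states to $\mathcal R(\mathbf x)$. Under JSQ, the projected process is a time-inhomogeneous Markov process. An accepted arrival replaces its smallest entry $x$ by $x^+$, and each busy entry $x$ is replaced by $x^-$ at rate $h(t-\sigma_x)$. The entries are then sorted again.

Stations in the same state are exchangeable, so the way JSQ chooses among them does not affect the law of the projection. The value of $\sigma_x$ at an empty station does not affect future ordered queue lengths. Sorting preserves the componentwise order.

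**Lemma 1 (monotonicity).** *Assume IHR, and let $x\preceq x'$ be states at time $t$. Two stations that start in these states and receive no arrivals can be coupled so that their states remain ordered at all later times.*

*Proof.* Write $q=q_x$ and $C_q=\sigma_x$. For $j<q$, let $C_j$ be the time at which the first queue drops to $j$. Its state at time $s$ is $(j,C_j)$, where $j$ is the least index with $C_j\le s$. Define $C'_j$ in the same way for the second station. It suffices to arrange that $C_j\le C'_j$ for all $j\le q$.

This is automatic for $j=q$. If $q\ge1$, then $C_{q-1}-t$ is distributed as $R_{t-\sigma_x}$. On the other hand, $C'_{q-1}-t$ is distributed as $R_{t-\sigma_{x'}}$ if $q_{x'}=q$, and includes a full service time if $q_{x'}>q$. In both cases IHR lets us take $C_{q-1}\le C'_{q-1}$. Use the same service times for the last $q-1$ jobs. ∎

### 4.2 The GSC Order

We use the definitions of Gao et al. (2026).

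**Definition 1.** For $\mathbf u,\mathbf v\in\mathbb R^d$, write $\mathbf u\le_{\rm GSC}\mathbf v$ if $\sum_{i=j}^du_i\le\sum_{i=j}^dv_i$ for every $j$. For two processes, write $\le_{\rm st,GSC}$ if they can be constructed on one probability space so that, almost surely, $\le_{\rm GSC}$ holds at all times.

We apply the order to
$$
\mathbf X(t)=\big(\mathcal R(\mathbf Q(t)),\,L(t)\big)\in\mathbb Z_+^{n+1}.
$$
Its tail sums are $L(t)$ plus the total length of the $j$ longest queues, for $j=0,\dots,n$.

**Lemma 2.** *Each of the following changes makes $\mathbf X$ no larger in the GSC order: removing a job from a queue; placing an additional job in a queue of length $q$ rather than in one of length $q'\ge q$; and placing a job in a queue rather than losing it.*

*Proof.* The total length of the $j$ longest queues is the maximum of the total length over all sets of $j$ stations. This gives the first and third claims. For the second, a set that contains the shorter of the two queues but not the longer can be replaced by the set with the two interchanged. ∎

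The next lemma reduces optimality to a single decision.

**Lemma 3.** *Suppose there are finitely many arrivals, and let $\Phi$ be a bounded measurable functional of $\mathbf X$. Suppose that for each job and each history, when all later jobs are routed by JSQ, the conditional mean of $\Phi$ is minimized by routing that job by JSQ too. Then $E\Phi(\mathbf X^*)\le E\Phi(\mathbf X^\pi)$ for every admissible $\pi$.*

*Proof.* Let $\pi_j$ follow $\pi$ for the first $j$ jobs and JSQ afterwards. The policies $\pi_{j-1}$ and $\pi_j$ agree until job $j$ is routed. Conditioning on the history at that moment gives $E\Phi(\mathbf X^{\pi_{j-1}})\le E\Phi(\mathbf X^{\pi_j})$. Combine these inequalities over $j$. ∎

## 5. Optimality in Expectation

In this section $K=\infty$. Two ordered queue vectors are GSC-ordered exactly when $\sum_ig(q_i)\le\sum_ig(q_i')$ for all nondecreasing convex $g$ (Marshall et al. 2011, Chapter 4). The following theorem is therefore an averaged form of the GSC order.

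**Theorem 1 (optimality under IHR).** *Assume IHR. For every admissible $\pi$, every $T\ge0$, and all nondecreasing convex $g:\mathbb Z_+\to\mathbb R$ and $\varphi:\mathbb R\to\mathbb R$,*
$$
E\,\varphi\Big(\sum_{i=1}^n g\big(Q_i^*(T)\big)\Big)\le E\,\varphi\Big(\sum_{i=1}^n g\big(Q_i^\pi(T)\big)\Big).
$$

### 5.1 A Preserved Class of Cost Functions

For a function $V$ of $n$ station states, define
$$
H^V_{u,u'}(\mathbf x)=V(u',\mathbf x)-V(u,\mathbf x),\qquad
D^V(x,y;\mathbf z)=V(x,y^+,\mathbf z)-V(x^+,y,\mathbf z).
$$
Here $\mathbf x$ has $n-1$ entries and $\mathbf z$ has $n-2$. Thus $D^V$ is the gain from placing a job at $x$ rather than at $y$.

Let $\mathcal V_t$ consist of the symmetric Borel functions of states at time $t$ that are bounded when the queue lengths are bounded, do not depend on $\sigma$ at empty stations, and satisfy:

- **(V1)** $V$ is nondecreasing in each argument.
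- **(V2)** If $u\preceq u'$, then $H^V_{u,u'}(\mathbf x)$ is nondecreasing in each entry of $\mathbf x$.
- **(V3)** $D^V(x,y;\mathbf z)$ is nondecreasing in $y$ on $\{y\succeq x\}$.

Symmetry gives $D^V(x,x;\mathbf z)=0$, so (V3) implies
$$
V(x^+,y,\mathbf z)\le V(x,y^+,\mathbf z)\qquad\text{whenever }x\preceq y. \tag{1}
$$

For sorted $\mathbf x$, let $\mathcal JV(\mathbf x)=V(x_1^+,x_2,\dots,x_n)$, and extend $\mathcal JV$ symmetrically. For $t\le b$, let $\mathcal P_{t,b}V(\mathbf x)$ be the mean of $V$ at time $b$ when the stations start from $\mathbf x$ at time $t$ and receive no arrivals.

**Lemma 4.** *If $V\in\mathcal V_t$, then $\mathcal JV\in\mathcal V_t$.*

**Lemma 5.** *Assume IHR. If $V\in\mathcal V_b$ and $t\le b$, then $\mathcal P_{t,b}V\in\mathcal V_t$.*

These lemmas are proved in §8.1 and §8.2.

*Proof of Theorem 1.* Only the arrivals in $[0,T]$ matter. Let $V(\mathbf x)=\varphi(\sum_ig(q_{x_i}))$. Property (V1) is clear, and (V2) follows from the convexity of $\varphi$. Moreover, $D^V(x,y;\mathbf z)=\varphi(c+d)-\varphi(c)$, where
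$$
c=g(q_x+1)+g(q_y)+\sum_ig(q_{z_i}),\qquad d=[g(q_y+1)-g(q_y)]-[g(q_x+1)-g(q_x)].
$$
On $\{y\succeq x\}$, we have $d\ge0$, and both $c$ and $d$ are nondecreasing in $y$. Hence (V3) holds and $V\in\mathcal V_T$.

The expected cost under JSQ, as a function of the states just after job $j$ is routed, is obtained from $V$ by applying operators $\mathcal P$ and $\mathcal J$. By Lemmas 4 and 5, it lies in $\mathcal V_{a_j}$. By (1), it is best to send job $j$ to a station with the smallest state. Lemma 3 completes the proof. ∎

### 5.2 Sojourn and Waiting Times

Let $Y_j$ be the sojourn time of job $j$, and let $W_j$ be its waiting time before service.

**Corollary 1.** *Assume IHR. For every admissible $\pi$, every $m$, and every nondecreasing convex $g:[0,\infty)\to\mathbb R$,*
$$
\sum_{j\le m}Eg(Y_j^*)\le\sum_{j\le m}Eg(Y_j^\pi),\qquad
\sum_{j\le m}Eg(W_j^*)\le\sum_{j\le m}Eg(W_j^\pi).
$$
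*In particular, JSQ minimizes the long-run average expected sojourn time.*

*Proof.* Up to a constant, $g$ is a nonnegative mixture of the functions $(\,\cdot-u)_+$ with $u\ge0$. For such a function,
$$
\sum_{j\le m}(Y_j-u)_+=\int_0^\infty\#\{j\le m:\ a_j\le t-u,\ a_j+Y_j>t\}\,dt .
$$
For fixed $t$, the indices $j\le m$ with $a_j\le t-u$ are $1,\dots,m'$ for some $m'$. Under FCFS, later jobs do not affect these jobs. The integrand is thus $N(t)$ in the system fed only by the first $m'$ jobs, and the restriction of $\pi$ to that system is admissible. By Theorem 1, JSQ minimizes the mean of the integrand.

For waiting times, the corresponding integrand is $\sum_i(Q_i(t)-1)_+$ in the same truncated system, and Theorem 1 applies again. ∎

### 5.3 Necessity of IHR

We use one test instance for both converses. Fix $\alpha>\beta\ge0$ with $\bar F(\alpha)>0$. One job arrives at time $0$, another $n-1$ arrive at time $\alpha-\beta$, and a last job arrives at time $\alpha$.

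Let $\mathcal E$ be the event that no service ends by time $\alpha$. Under any shortest-queue rule, $P(\mathcal E)>0$, and on $\mathcal E$ the last job finds one job at each station. One of these jobs has age $\alpha$, and the others have age $\beta$. JSQ places the last job behind the job of age $\alpha$.

**Proposition 1.** *Fix $n\ge2$. If JSQ minimizes $E\sum_i(Q_i(T)-1)_+$ for every arrival sequence and every $T$, then the service-time distribution is IHR.*

*Proof.* In the test instance, let $\pi$ agree with JSQ, except that on $\mathcal E$ it places the last job behind a job of age $\beta$. Given $\mathcal E$, the expected cost at $T=\alpha+u$ is $P(R_\alpha>u)$ under JSQ and $P(R_\beta>u)$ under $\pi$. Hence $R_\alpha\le_{\rm st}R_\beta$. ∎

## 6. Sample-Path Optimality

We now allow any $K\le\infty$.

**Theorem 2 (optimality under ILR).** *Assume ILR. For every admissible $\pi$,*
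$$
\mathbf X^*\le_{\rm st,GSC}\mathbf X^\pi .
$$

Under the resulting coupling, at all times, JSQ has lost no more jobs than $\pi$. Since $N+L$ equals arrivals minus departures, it has also completed at least as many. If $K=\infty$, the $j$ longest queues under JSQ hold no more jobs than the $j$ longest under $\pi$, for every $j$.

### 6.1 Tagged Configurations

A *configuration* at time $t$ consists of the station states, a loss count, a finite list of pending arrival times in $[t,\infty)$, and at most one *tag*.

A tag is attached to a busy station and carries a *hold time* $\theta\ge t$. The job in service there is conditioned not to finish before $\theta$, and we require that event to have positive probability. JSQ does not see $\theta$. It routes according to the states as before, and the tagged station wins ties with stations in the same state. The tag disappears when the job finishes.

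A hold time that has passed is identified with the current time. Such a tag has no effect on the law of $\mathbf X$, because stations in the same state are then exchangeable. It may be added or removed freely.

Call a functional of the path of $\mathbf X$ on $[t,\infty)$ *increasing* if it is bounded, measurable, and nondecreasing with respect to the order "$\le_{\rm GSC}$ at all times." For two configurations with the same pending arrivals, write $\mathsf A\le\mathsf B$ if $E_{\mathsf A}\Phi\le E_{\mathsf B}\Phi$ for every increasing $\Phi$, where both systems use JSQ. We display the loss count only when it differs between the two.

**Lemma 6 (GSC-order preservation).** *Assume ILR.*

*(a) Let $\mathbf x\preceq\mathbf x'$. Suppose that neither configuration has a tag, or that both have the same tagged station, in the same state and with the same hold time. Then $\mathbf x\le\mathbf x'$.*

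*(b) If $x$ is not full, then $(x^+,\mathbf z;\ell)\le(x,\mathbf z;\ell+1)$. A common tag may be at any station that is busy in $(x,\mathbf z)$.*

*(c) If $y$ is tagged and not full, and $x\preceq y$, then $(x^+,y,\mathbf z)\le(x,y^+,\mathbf z)$ for every hold time.*

The proof is in §8.3. Theorem 2 uses only the case without a hold, but the induction needs all hold times.

### 6.2 Proof of Theorem 2

First suppose there are finitely many arrivals. Consider a job for which JSQ chooses a station in state $x$, and an alternative station in state $y\succeq x$.

If both stations are empty or both are full, the choices are equivalent. If only $y$ is full, apply Lemma 6(b). Otherwise $y$ is busy and not full; tag it with the current time as its hold time and apply Lemma 6(c). An increasing functional remains increasing when the past of the path is fixed. Lemma 3 therefore gives
$$
E\Phi(\mathbf X^*)\le E\Phi(\mathbf X^\pi)\qquad\text{for every increasing }\Phi. \tag{2}
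$$

We use two facts about a Polish space with a closed partial order (Kamae et al. 1977). First, the relation (2) between two laws is equivalent to the existence of an almost surely ordered coupling. Second, it is preserved under weak limits. The order "$\le_{\rm GSC}$ at all times" is a closed partial order on the Skorokhod space of paths, because convergence there implies convergence at continuity points and the paths are right-continuous.

For an infinite arrival sequence, (2) holds for the paths $\mathbf X\,\mathbb 1_{[0,T)}$, which depend on finitely many arrivals. These converge to $\mathbf X$ as $T\to\infty$. The two facts now give the theorem. ∎

### 6.3 Necessity of ILR

**Proposition 2.** *Let $n\ge2$ and $K=\infty$. Suppose that $f$ is positive and continuously differentiable on $(0,\infty)$, but not log-concave. Then, for some arrival sequence and some $T$, JSQ does not stochastically minimize $N(T)$. If the distribution is also IHR, neither does any other shortest-queue rule, however it breaks ties.*

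*Proof.* Choose $\alpha>\beta>0$ with $(\log f)'(\alpha)>(\log f)'(\beta)$. Then choose $\varepsilon>0$ such that $f(\alpha+u)/f(\beta+u)$ is strictly increasing on $[0,\varepsilon]$. Use the test instance of §5.3 with $T=\alpha+\varepsilon$.

Given $\mathcal E$, if the last job is placed behind a job of age $\gamma\in\{\alpha,\beta\}$, the probability that $N(T)=0$ is
$$
P(R_\alpha\le\varepsilon)\,P(R_\beta\le\varepsilon)^{n-1}\,r_\gamma,
\qquad r_\gamma=E\big[F(\varepsilon-R_\gamma)\mid R_\gamma\le\varepsilon\big].
$$
Conditioned on $[0,\varepsilon]$, the density of $R_\alpha$ has a strictly increasing ratio to that of $R_\beta$. Since $F(\varepsilon-\cdot)$ is strictly decreasing there, $r_\alpha<r_\beta$. So any rule that chooses age $\alpha$ with positive probability on $\mathcal E$ fails to maximize $P(N(T)=0)$. This proves the first claim.

Under IHR, $P(R_\alpha\le u)\ge P(R_\beta\le u)$ for all $u$. These continuous functions are not identical on $[0,\varepsilon]$, and $f>0$, so $P(R_\alpha+S\le\varepsilon)>P(R_\beta+S\le\varepsilon)$. Thus any rule that chooses age $\beta$ with positive probability on $\mathcal E$ fails to minimize $EN(T)$. Every shortest-queue rule falls into at least one of the two cases. ∎

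The distribution of Example 2 is therefore a counterexample to stochastic optimality under IHR for every $n\ge2$. By Corollary 1, JSQ still minimizes the mean sojourn time for that distribution.

## 7. Summary and Future Research

We determined when JSQ is exactly optimal for identical FCFS stations whose service times have a density. IHR characterizes optimality for expected convex holding costs. ILR gives sample-path optimality and, among smooth positive densities, characterizes it. Neither condition depends on the number of stations.

**Limits of the results.** Our dispatcher knows the order in which the current services began. We have not treated a dispatcher that sees only a snapshot of the queue lengths. We have also not treated unequal buffers, finite buffers under IHR alone, or jobs that may join only a random subset of the stations. The last case appears to need a new idea. Our arguments use the fact that an arrival can move the difference between two systems away from the shorter queue but never away from the longer one, and sampling destroys this property.

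## 8. Remaining Proofs

### 8.1 Proof of Lemma 4

Write $U=\mathcal JV$. It is symmetric and does not depend on $\sigma$ at empty stations. Property (V1) holds because sorting and the map $x\mapsto x^+$ preserve order.

**Property (V2).** Let $(x,\mathbf z)\preceq(x',\mathbf z')$ be sorted vectors with $n-1$ entries, and let $u\preceq u'$. We must show that $H^U_{u,u'}(x,\mathbf z)\le H^U_{u,u'}(x',\mathbf z')$. Increments add over adjacent intervals. After splitting the interval from $u$ to $u'$ at $x$ and $x'$, we may assume one of three cases.

- If $u'\preceq x$, the two sides are $H^V_{u^+,u'^+}(x,\mathbf z)$ and $H^V_{u^+,u'^+}(x',\mathbf z')$. They are ordered by (V2).

- If $x'\preceq u$, the two sides are $H^V_{u,u'}(x^+,\mathbf z)$ and $H^V_{u,u'}(x'^+,\mathbf z')$. They are again ordered by (V2).

- If $x\preceq u\preceq u'\preceq x'$, then
$$
\begin{aligned}
H^U_{u,u'}(x,\mathbf z)=H^V_{u,u'}(x^+,\mathbf z)&\le H^V_{u,u'}(u^+,\mathbf z')\\
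&\le H^V_{u^+,u'^+}(u,\mathbf z')\\
&\le H^V_{u^+,u'^+}(x',\mathbf z')=H^U_{u,u'}(x',\mathbf z').
\end{aligned}
$$
The first and third inequalities use (V2). By symmetry, the two sides of the second differ by $D^V(u,u';\mathbf z')$, which is nonnegative by (1).

**Property (V3).** Fix $x$ and $\mathbf z$, and let $y\succeq x$.

Suppose some entry of $\mathbf z$ is strictly smaller than $x$. In both terms of $D^U$, the job then goes to the smallest entry of $\mathbf z$. Hence $D^U(x,y;\mathbf z)=D^V(x,y;\tilde{\mathbf z})$, where $\tilde{\mathbf z}$ does not depend on $y$.

Otherwise, $U(x,y^+,\mathbf z)=V(x^+,y^+,\mathbf z)$. Let $(v,\mathbf r)=\mathcal R(x^+,\mathbf z)$. Then $U(x^+,y,\mathbf z)$ equals $V(v,y^+,\mathbf r)$ if $y\preceq v$, and $V(v^+,y,\mathbf r)$ if $y\succeq v$. Therefore
$$
D^U(x,y;\mathbf z)=D^V(v,\,y\vee v;\,\mathbf r).
$$
In both cases, $D^U$ is nondecreasing in $y$. ∎

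### 8.2 Proof of Lemma 5

We first prove a statement about two stations. Call a Borel function $\psi$ of two states *regular* if it is bounded when the queue lengths are bounded, $\psi(x,y)=-\psi(y,x)$, and $\psi(x,\cdot)$ is nondecreasing on $\{y\succeq x\}$. A regular function may depend on $\sigma$ at an empty station.

**Lemma 7.** *Assume IHR, and let $\psi$ be regular at time $b$. Let $\psi_t(x,y)$ be its mean at time $b$ for two independent stations that start from $x$ and $y$ at time $t\le b$ and receive no arrivals. Then $\psi_t$ is regular.*

*Proof.* Antisymmetry and boundedness are inherited. We prove, for all $t\le b$, that
$$
\psi_t(x,y')\le\psi_t(x,y)\qquad\text{for }x\preceq y'\preceq y, \tag{3}
$$
by induction on $k=q_x+q_{y'}+q_y$. The case $k=0$ is the hypothesis on $\psi$. When $y'=x$, (3) says that $\psi_t(x,y)\ge0$. At each value of $k$ we treat this case first.

*Step 1: $y'=x$.* Condition on the first completion before $b$. If there is none, the value is $\psi(x,y)\ge0$. If $q_x<q_y$, a completion at either station preserves the order of the pair and reduces $k$.

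If $q_x=q_y=q\ge1$, a completion at time $s$ at either station produces the state $v=(q-1,s)$. These events contribute
$$
\int_t^b p(s)\big[h(s-\sigma_x)\psi_s(v,y)-h(s-\sigma_y)\psi_s(v,x)\big]\,ds,
$$
where $p(s)$ is the probability of no completion by time $s$. By induction, $\psi_s(v,y)\ge\psi_s(v,x)\ge0$. By IHR, $h(s-\sigma_x)\ge h(s-\sigma_y)$. The integral is therefore nonnegative.

*Step 2: general $y'$.* Run three stations from $x$, $y'$ and $y$, with the first independent of the other two. If $q_{y'}<q_y$, take all three independent. If $q_{y'}=q_y\ge1$, let $y'$ and $y$ complete together at rate $h(s-\sigma_y)$, and let $y'$ complete alone at rate $h(s-\sigma_{y'})-h(s-\sigma_y)\ge0$.

Stop at the first completion time $s$, or at $b$ if that is earlier. The difference $\psi_t(x,y)-\psi_t(x,y')$ is the mean of the corresponding difference at the stopping time. That difference is nonnegative in each case:

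- If nothing completes before $b$, use the regularity of $\psi$.
- If $y'$ and $y$ complete together, their states become equal.
- If $x$ completes, the triple stays ordered and $k$ decreases. The same holds if $y$ completes alone, which requires $q_{y'}<q_y$. It also holds if $y'$ completes alone and its new state is at least $x$.
- If $y'$ completes alone and its new state $v$ is smaller than $x$, then
$$
\psi_s(x,v)=-\psi_s(v,x)\le0\le\psi_s(x,y).
$$
The first inequality holds by induction, since $2q_v+q_x<k$. The second holds by Step 1, since $2q_x+q_y\le k$. ∎

*Proof of Lemma 5.* Write $U=\mathcal P_{t,b}V$. It is symmetric and does not depend on $\sigma$ at empty stations. Apply Lemma 1 independently at each station. The inequalities in (V1) and (V2) then hold pathwise at time $b$, so they hold for $U$.

For (V3), we may set $\sigma=t$ at every station that is empty at time $t$. Suppose a station would reach state $x$ at time $b$. Let $x^\oplus$ be the state it reaches with one extra job at the back of its queue. If $x$ is busy, then $x^\oplus=x^+$. If $x=(0,e)$, the extra job starts at time $e$, so
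$$
x^\oplus=\begin{cases}(1,e),&e+S>b,\\ (0,e+S),&e+S\le b.\end{cases}
$$
For fixed $S$, this state is nondecreasing in $e$ and is at most $(1,b)$.

For states at time $b$, define
$$
\psi^{\mathbf z}(x,y)=E\big[V(x,y^\oplus,\mathbf z)-V(x^\oplus,y,\mathbf z)\big].
$$
Then $D^U(x,y;\mathbf z)=E\,\psi^{\mathbf Z}_t(x,y)$, where $\mathbf Z$ is the state at time $b$ of the other stations. By Lemma 7, it suffices to show that each $\psi^{\mathbf z}$ is regular.

Antisymmetry follows from the symmetry of $V$. If $x$ is busy and $y\succeq x$, then $\psi^{\mathbf z}(x,y)=D^V(x,y;\mathbf z)$, and (V3) applies.

Now let $x$ be empty. On the range $x\preceq y\preceq(0,b)$, the station $y$ is empty. The second term of $\psi^{\mathbf z}$ is then constant in $y$, and the first is nondecreasing by (V1). On the range $y\succeq(0,b)$, we have $y^\oplus=y^+$, and so
$$
\psi^{\mathbf z}(x,y)=D^V(x,y;\mathbf z)+E\big[V((1,b),y,\mathbf z)-V(x^\oplus,y,\mathbf z)\big].
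$$
The first term is nondecreasing in $y$ by (V3), and the second by (V2). The two ranges share the point $(0,b)$, so $\psi^{\mathbf z}$ is regular. ∎

### 8.3 Proof of Lemma 6

Let $\Phi$ be increasing, and let $\xi$ be a path on $[t,s)$. Write $\Phi^\xi$ for the functional of paths on $[s,\infty)$ obtained by prefixing $\xi$. It is increasing, and $\Phi^\xi\le\Phi^{\xi'}$ if $\xi\le_{\rm GSC}\xi'$ at all times.

Couple two configurations $\mathsf A$ and $\mathsf B$ up to a time $\tau$ that is a stopping time for each. Applying the Markov property to each system separately gives
$$
E_{\mathsf B}\Phi-E_{\mathsf A}\Phi=E\big[E_{\mathsf B_\tau}\Phi^{\xi_{\mathsf B}}-E_{\mathsf A_\tau}\Phi^{\xi_{\mathsf A}}\big], \tag{4}
$$
where $\xi_{\mathsf A}$ and $\xi_{\mathsf B}$ are the paths before $\tau$. The integrand is nonnegative whenever these paths are ordered and $\mathsf A_\tau\le\mathsf B_\tau$. In every coupling below, the paths before $\tau$ are ordered by Lemma 2.

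We use induction on the number $m$ of pending arrivals, for all starting times simultaneously. Assume (a)–(c) for $m-1$, if $m\ge1$. We prove (a), (b) and (c) for $m$, in that order. Let $a$ be the next arrival time, with $a=\infty$ if $m=0$.

**Proof of (a).** Couple the untagged stations by Lemma 1, and give the tagged station the same service times in both systems. The states stay ordered until time $a$. This settles $m=0$. By (4), it otherwise remains to consider an arrival at the current time. Sort the untagged stations in each system.

Suppose all stations of $\mathbf x'$ are full. If the same is true of $\mathbf x$, both systems lose the job, and (a) for $m-1$ applies. If not, (b) and then (a) for $m-1$ show that the result of routing in $\mathbf x$ is at most $(\mathbf x;\ell+1)\le(\mathbf x';\ell+1)$.

Otherwise both systems accept the job. If both choose the tagged station, or both choose their smallest untagged station, the states remain ordered and (a) for $m-1$ applies. If $\mathbf x$ chooses the tagged station, so does $\mathbf x'$.

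In the only remaining case, the tagged state $y$ and the smallest untagged states $u,u'$ satisfy $u\prec y\preceq u'$. Then (c) and (a) for $m-1$ give
$$
(u^+,y,\mathbf z)\le(u,y^+,\mathbf z)\le(u',y^+,\mathbf z').
$$

**Proof of (b).** Put $\mathsf A=(x^+,\mathbf z;\ell)$ and $\mathsf B=(x,\mathbf z;\ell+1)$, and give common jobs the same service times. This settles $m=0$.

Otherwise, let $\tilde x$ be the state of the first station of $\mathsf B$ just before routing at time $a$. The corresponding state in $\mathsf A$ is $\tilde x^+$ if $\tilde x$ is busy. If $\tilde x$ is empty, that station is untagged and its state in $\mathsf A$ is at most $(1,a)=\tilde x^+$. By (a) for $m$, we may replace it by $\tilde x^+$. It therefore suffices to consider an arrival at the current time.

System $\mathsf B$ accepts the job, because $x$ is not full. If it chooses a station other than the first, $\mathsf A$ may be taken to choose the same one, and (b) for $m-1$ applies. If it chooses the first station, it reaches $(x^+,\mathbf z;\ell+1)$. Then $\mathsf A$ either loses the job and reaches the same configuration, or accepts it, in which case (b) for $m-1$ applies.

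**Proof of (c).** Put $\mathsf A=(x^+,y,\mathbf z)$ and $\mathsf B=(x,y^+,\mathbf z)$. We call $(x,y,\mathbf z)$ the *base*.

*Step 1: an arrival at the current time.* Neither $x$ nor $y$ is full, so both systems accept the job. If an entry of $\mathbf z$ is strictly smaller than $x$, both choose the smallest entry of $\mathbf z$, and (c) for $m-1$ applies.

Otherwise $\mathsf B$ may be taken to choose $x$, and it reaches $(x^+,y^+,\mathbf z)$. If $\mathsf A$ chooses $y$, it reaches the same configuration. If $\mathsf A$ chooses an untagged station in state $v\prec y$, apply (c) for $m-1$ to the base $(x^+,y,\mathbf z)$ and the pair $v,y$.

*Step 2: events that preserve the order.* Let $t<a$. We use a second induction, on the number of jobs in the base. Give the base jobs the same completion times in both systems. Let $\tau$ be the earlier of $a$ and the first completion of a base job. It is finite because $y$ is busy. Let $(\tilde x,\tilde y,\tilde{\mathbf z})$ be the state of the base at $\tau$.

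Since $(w^+)^-=(w^-)^+$ for every busy state $w$, we have $\mathsf B_\tau=(\tilde x,\tilde y^+,\tilde{\mathbf z})$. If $x$ is busy, we also have $\mathsf A_\tau=(\tilde x^+,\tilde y,\tilde{\mathbf z})$. If $x$ is empty, the first station of $\mathsf A_\tau$ has state at most $(1,\tau)=\tilde x^+$, so (a) for $m$ gives $\mathsf A_\tau\le(\tilde x^+,\tilde y,\tilde{\mathbf z})$.

If $\tilde x\preceq\tilde y$, it follows that $\mathsf A_\tau\le\mathsf B_\tau$. Indeed, when $\tau=a$ we use Step 1. When $\tau<a$ and $\tilde y$ is empty, $\tilde x$ is empty too, and the configurations are equivalent by symmetry. When $\tau<a$ and $\tilde y$ is busy, we use the second induction, tagging $\tilde y$ with hold time $\tau$ if its tag has disappeared.

The relation $\tilde x\preceq\tilde y$ can fail only if $q_x=q_y$ and $y$ completes first. Thus (4) proves (c) when $q_x<q_y$. This includes the initial case of the second induction, in which the base holds one job.

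*Step 3: equal queue lengths.* Let $q_x=q_y=q\ge1$ and $\sigma_x\le\sigma_y$. By Step 2, it remains to show that the events on which $x$ or $y$ completes first make a nonnegative total contribution to (4).

Fix a possible completion time $s\in(t,a)$, and put $v=(q-1,s)$. Before $s$, both systems have the same constant path $\xi$. For $\sigma\le t$, consider the following configurations at time $s$, with the second station tagged:
$$
\mathsf A_\sigma=\big(v^+,(q,\sigma),\mathbf z\big),\qquad
\mathsf B_\sigma=\big(v,(q+1,\sigma),\mathbf z\big).
$$
Let $\delta_s(\sigma,c)$ be the mean of $\Phi^\xi$ from $\mathsf B_\sigma$ minus its mean from $\mathsf A_\sigma$, when the tagged job is made to finish at exactly time $c>s$. Routing uses $\sigma$ and does not use $c$. For $\theta'\ge s$, set
$$
I_s(\sigma,\theta')=\int_{\theta'}^\infty f(c-\sigma)\,\delta_s(\sigma,c)\,dc .
$$
This integral is zero if $\bar F(\theta'-\sigma)=0$. Otherwise it is $\bar F(\theta'-\sigma)$ times the difference of the means under hold time $\theta'$. The base $(v,(q,\sigma),\mathbf z)$ has one job fewer than the original base, so the second induction gives
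$$
I_s(\sigma,\theta')\ge0\qquad\text{for all }\sigma\le t,\ \theta'\ge s. \tag{5}
$$

If $x$ completes first at time $s$, the pair $(\mathsf A,\mathsf B)$ becomes $(\mathsf A_{\sigma_y},\mathsf B_{\sigma_y})$. If $y$ completes first, it becomes $(\mathsf B_{\sigma_x},\mathsf A_{\sigma_x})$, up to a permutation of the stations and a tag with hold time $s$. The total contribution of these events is therefore a positive constant times
$$
\int_t^a p(s)\Big[f(s-\sigma_x)\,I_s(\sigma_y,\theta\vee s)-\mathbb 1\{s>\theta\}\,f(s-\sigma_y)\,I_s(\sigma_x,s)\Big]ds,
$$
where $p(s)$ is the probability that no job in $\mathbf z$ completes by time $s$.

For $s\le\theta$, the bracket is nonnegative by (5). For $s>\theta$, write $I(\sigma)=I_s(\sigma,s)$. We must prove that
$$
f(s-\sigma_x)\,I(\sigma_y)\ge f(s-\sigma_y)\,I(\sigma_x). \tag{6}
$$

*Step 4: proof of (6).* If $f(s-\sigma_y)=0$, then (6) follows from (5). If $f(s-\sigma_x)=0<f(s-\sigma_y)$, then $s-\sigma_x$ lies to the right of the interval on which $f$ is positive, so $I(\sigma_x)=0$.

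We may thus assume that $f(s-\sigma)>0$ for all $\sigma\in[\sigma_x,\sigma_y]$. Split this interval at the start times of the jobs in service in $\mathbf z$. It suffices to show that
$$
\frac{I(\sigma)}{f(s-\sigma)}\le\frac{I(\sigma')}{f(s-\sigma')} \tag{7}
$$
when $\sigma<\sigma'$ and none of those start times lies strictly between $\sigma$ and $\sigma'$.

Every other job now in service began at or before $\sigma$, or at or after $\sigma'$. All later services begin after $\sigma'$, because $\sigma'\le t<s$. Hence JSQ makes the same decisions when the tagged station has start time $\sigma'$ and wins ties as when it has start time $\sigma$ and loses ties.

If the completion time of the tagged job has density proportional to $f(c-\sigma)$ on $c>s$, the station is an ordinary one with start time $\sigma$. Whether it wins or loses ties then has no effect on the law of $\mathbf X$. It follows that
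$$
I(\sigma)=\int_s^\infty f(c-\sigma)\,\delta_s(\sigma',c)\,dc .
$$

For $c\ge s$, the function $f(c-\sigma)$ vanishes wherever $f(c-\sigma')$ does. Consequently,
$$
\frac{I(\sigma')}{f(s-\sigma')}-\frac{I(\sigma)}{f(s-\sigma)}
=\int_s^\infty w(c)\,f(c-\sigma')\,\delta_s(\sigma',c)\,dc, \tag{8}
$$
where, on the interval $\{c\ge s:f(c-\sigma')>0\}$,
$$
w(c)=\frac1{f(s-\sigma')}-\frac{f(c-\sigma)}{f(s-\sigma)\,f(c-\sigma')} .
$$

By log-concavity, $f(c-\sigma)/f(c-\sigma')$ is nonincreasing in $c$. Thus $w$ is bounded and nondecreasing, with $w(s)=0$. Write $w(c)=\int_0^\infty\mathbb 1\{w(c)>r\}\,dr$. Each nonempty set $\{w>r\}$ is, up to an endpoint, the part of the interval to the right of some $\theta_r\ge s$.

By Fubini's theorem, the right side of (8) is an integral over $r$ of terms $I_s(\sigma',\theta_r)$. These are nonnegative by (5). This proves (7), hence (6), and completes both inductions. ∎
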